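# Generating functions for Lagrangian discs from a Liouville flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kragh proved that an exact Lagrangian in $T^*D^n$ which is the zero section near the boundary has a generating function quadratic at infinity. We give a short proof in all dimensions. The geometric construction is to flow one explicit graph along a Liouville field tangent to the Lagrangian. We also give a short deduction of Kragh's application, the vanishing of the stable Gauss map.

## 1. Introduction

Write $T^*\mathbb R^n=\{(x,y)\}$ and $\omega=dy\wedge dx$. For $K\subset T^*\mathbb R^n$ and $B\subset\mathbb R^n$, let $K|_B$ be the part of $K$ over $B$.

A smooth function $F(x,v)$ on $B\times\mathbb R^m$ *generates $K$ over $B$* if $0$ is a regular value of $\partial_vF$ and the resulting immersion
$$\Sigma_F=\{\partial_vF=0\}\to T^*B,\qquad (x,v)\mapsto(x,\partial_xF),$$
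is a bijection onto $K|_B$. The values of $F$ on $\Sigma_F$ then form a primitive of $y\,dx$. For a closed ball $B$, we call $F$ *quadratic at infinity* if $m=2k$ and $F-Q_k$ has compact support, where $Q_k(v_-,v_+)=-|v_-|^2+|v_+|^2$ on $\mathbb R^k\times\mathbb R^k$.

We prove the main theorem of [K].

**Theorem 1** ([K, Theorem 1.1]). *Let $D\subset\mathbb R^n$ be a closed ball, $n\ge1$. Let $L\subset T^*D$ be a compact exact embedded Lagrangian which agrees with the zero section over a neighbourhood of $\partial D$, with $\partial L=\partial D$. Then $L$ has a generating function quadratic at infinity over $D$.*

We also prove its application.

**Theorem 2** ([K, Theorem 1.5]). *For such $L$, the stable Lagrangian Gauss map $L/\partial L\to U/O$ is null-homotopic.*

### Previous proofs

The simplest proof of Theorem 1 that I know of is Kragh's [K, §§2–4]. He constructs a Hamiltonian image of the zero section which contains $L$ and whose other sheets over $D$ have lower action. He then removes those sheets from its generating function.

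His construction uses a flat metric on $L$, a Weinstein neighbourhood of uniform width, and three Hamiltonian isotopies. These are a rotation of the zero section into a cotangent fibre, a rotation of that fibre onto $L$, and a final shear. The dimensions $n\le4$ require a second, stabilised version of the construction, with a normal bundle computation that uses the Hirzebruch signature theorem. To obtain Theorem 2, he identifies the homotopy fibre of the Hatcher–Waldhausen map [K, Theorem 1.4 and §§6–9].

Abouzaid, Courte, Guillermou and Kragh [ACGK] later treated arbitrary nearby Lagrangians, using a twisted Giroux–Latour theorem, doubling and homotopy lifting. They obtain twisted generating functions of tube type, and extend Theorem 2 to all nearby Lagrangian homotopy spheres.

### What is new

1. Kragh's geometric construction is replaced by a single autonomous flow applied to a graph (§§3–4). The action gap comes from comparing growth rates: the flow multiplies actions by $e^{2t}$, while the error term is $O(e^t)$. No Weinstein neighbourhood, rotation or shear is used.
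2. Low dimensions reduce to high ones by spinning (Lemma 4), so the construction is done only once.
3. Theorem 2 is deduced from Theorem 1 by an explicit null-homotopy (§6). This bypasses the fibration theorem [K, Theorem 1.4], which is neither used nor reproved here.

The plan of separating $L$ by action and deleting the other sheets is Kragh's, and §5 is his deletion argument written with a formula. Making a Liouville field tangent to an exact Lagrangian, and composing two Liouville flows to get a Hamiltonian isotopy, are standard devices; see for example [AHV, §7]. Spinning goes back to Artin.

### Results quoted

The proof of Theorem 1 quotes three results. All three are also inputs to Kragh's proof.

**(A)** (Abouzaid [Ab], Kragh [K13].) A closed connected exact Lagrangian submanifold of $T^*S^n$ projects to $S^n$ by a homotopy equivalence.

**(B)** (Smale; see [M].) A simply connected $h$-cobordism of dimension at least $6$ is diffeomorphic to a product.

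**(C)** (Chaperon [C], Laudenbach–Sikorav [LS], Sikorav [S].) The image of the zero section under a compactly supported Hamiltonian isotopy of $T^*\mathbb R^n$ has a generating function $F$ over $\mathbb R^n$ such that $\partial_v(F-Q)$ is bounded, for some nondegenerate quadratic form $Q(v)$.

## 2. Two reductions

Throughout, $\kappa(v)$ is a radial cut-off function, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$.

**Lemma 3.** *A Lagrangian $K$ as in (C) has a generating function quadratic at infinity over any closed ball $B$. Its fibrewise critical values are given by a primitive of $y\,dx$ defined on all of $K$.*

*Proof.* Take $F$ from (C). After adding squares of new variables with suitable signs and changing coordinates linearly, we may assume $Q=Q_k$. Over $B$, the function $u=F-Q_k$ satisfies $|u|\le C(1+|v|)$. Hence $\partial_v\big(\kappa(v/r)u\big)$ is bounded uniformly in $r\ge1$. Since $|\partial_vQ_k|=2|v|$, for large $r$ both $F$ and $Q_k+\kappa(v/r)u$ have all their fibrewise critical points in $\{|v|<r\}$, where they agree. ∎

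From now until §6, we extend $L$ by the zero section over all of $\mathbb R^n$.

**Lemma 4.** *It suffices to prove Theorem 1 for $n\ge6$.*

*Proof.* Translate $D$ into $\{x_n>1\}$. Polar coordinates on the last factor identify
$$\mathbb R^{n-1}\times(\mathbb R^6\setminus0)=\{x\in\mathbb R^n:x_n>0\}\times S^5 .$$
Over this set, let $\widetilde L$ be the product of $L|_{\{x_n>0\}}$ with the zero section of $T^*S^5$. Near $\mathbb R^{n-1}\times0$ it is the zero section and its primitive is constant. So it extends to an exact embedded Lagrangian in $T^*\mathbb R^{n+5}$, equal to the zero section outside a compact set.

Suppose $\widetilde F$ is quadratic at infinity and generates $\widetilde L$ over a large ball. Restrict it to $D\times\{e\}$ for some $e\in S^5$. Because $\widetilde L$ is a product, $\Sigma_{\widetilde F}$ submerses onto $S^5$, so $0$ remains a regular value of the fibre derivative after restriction. The restriction is quadratic at infinity and generates $L$. ∎

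## 3. A Liouville field tangent to $L$

Assume $n\ge6$. Translate $D$ and choose $R$ so that
$$D\subset A=\{2<|x|<R\}.$$
Put $B=\{|x|\le R\}$. We will generate $L$ over $B$ and then restrict to $D$.

Let $E=x\partial_x+y\partial_y$ be the Euler field, and put
$$\lambda=\iota_E\omega=2y\,dx-d(x\cdot y).$$
Then $d\lambda=2\omega$.

**Lemma 5.** *There is a smooth function $P$ with compact support in $T^*A$ such that the vector field $Z$ defined by*
$$\iota_Z\omega=\mu:=\lambda-dP$$
*is tangent to $L$, and every trajectory of $Z$ in $L$ tends to the origin as $t\to-\infty$.*

*Proof.* Write $\lambda|_L=df$. The complement of $D$ is connected, so we may take $f=0$ over it.

Adding the point at infinity to $L$ gives a closed exact Lagrangian in $T^*S^n$. By (A), each of its components meets the fibre at infinity. So it is connected, and it is a homotopy sphere. The manifold $W=L|_{\bar A}$ is this homotopy sphere with two disjoint open discs removed. By (B), $W\cong S^{n-1}\times[0,1]$.

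Let $\tau:W\to[0,1]$ be the projection, with $\tau=0$ on the inner boundary. Near $\partial W$, the field $E$ is tangent to $L$ and $d\tau(E)>0$. A partition of unity therefore gives a vector field $V$ on $L$ which equals $E$ outside a compact subset of $L|_A$ and has $d\tau(V)>0$ on $W$. Every backward trajectory of $V$ tends to the origin.

Consider the field of ambient covectors $\alpha=\lambda-\iota_V\omega$ along $L$. It restricts to $df$ on $TL$, because $L$ is Lagrangian. Both $f$ and $\alpha$ have compact support in $L|_A$. In a tubular neighbourhood of $L$, set
$$P(p+\nu)=f(p)+\alpha_p(\nu)\qquad(p\in L,\ \nu\perp T_pL),$$
and cut this function off for $|\nu|$ beyond a small radius. Then $P$ has compact support in $T^*A$ and $dP=\alpha$ along $L$. Thus $Z=V$ along $L$. ∎

Since $Z=E$ outside a compact subset of $T^*A$, the flow $\varphi_t$ of $Z$ is complete and has the following properties.

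**(a)** It preserves the fibre $\{x=0\}$.

**(b)** A point outside $T^*B$ stays outside for all $t\ge0$.

**(c)** For $t\ge0$ we have $|\varphi_t(z)|\le e^t\big(|z|+\max|Z-E|\big)$.

Cartan's formula gives $\mathcal L_Z\mu=\iota_Z(2\omega)=2\mu$, and so:

**(d)** $\varphi_t^*\mu=e^{2t}\mu$.

## 4. Flowing a graph

Choose a smooth compactly supported function $\chi$ on $[0,\infty)$ with
$$\chi=0\ \text{ on }[0,1],\qquad \chi'>0\ \text{ on }(1,R],\qquad \chi'>\max|P|\ \text{ on }[2,R].$$
Define
$$g(x)=|x|^2\chi(|x|),\qquad K_0=\operatorname{graph}(dg),\qquad K_t=\varphi_t(K_0).$$

**Proposition 6.** *For all sufficiently large $t$:*

1. *$K_t$ is the image of the zero section under a compactly supported Hamiltonian isotopy.*
2. *$K_t$ meets the fibre $\{x=0\}$ only at the origin.*
3. *$K_t|_B=L|_B\sqcup Y_t$ with $Y_t$ compact, possibly empty. Every primitive $S$ of $y\,dx$ on $K_t$ satisfies $\sup_{Y_t}S<\min_{L|_B}S$.*

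*Proof.* (1) By (d), the maps $\psi_s(z)=\varphi_s(e^{-s}z)$, $0\le s\le t$, are symplectic. They are the identity outside a large ball, so they form a compactly supported Hamiltonian isotopy of $\mathbb R^{2n}$.

We have $K_t=\psi_t(e^tK_0)$. The Lagrangian $e^tK_0$ is the graph of the differential of the compactly supported function $e^{2t}g(e^{-t}x)$. It is therefore itself obtained from the zero section by a compactly supported Hamiltonian isotopy.

(2) This holds for $K_0$, hence for $K_t$ by (a).

(3) On $K_0$, the form $\mu$ has the primitive
$$a=2g-x\cdot\nabla g-P=-|x|^3\chi'(|x|)-P .$$
Let $\Delta$ be the open unit disc in the zero section, so that $\bar\Delta\subset K_0\cap L$. Since $P$ vanishes over $|x|\le2$, the choice of $\chi$ gives
$$a=0\ \text{ on }\bar\Delta,\qquad a<0\ \text{ on }K_0|_B\setminus\bar\Delta .$$

By Lemma 5, the open sets $\varphi_t(\Delta)\subset L$ increase with $t$ and exhaust $L$. Fix $T\ge0$ with $L|_B\subset\varphi_T(\Delta)$, and put
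$$X=\{z\in K_0\setminus\Delta:\ \varphi_T(z)\in T^*B\}.$$
This set is closed, and it lies in $K_0|_B$ by (b), so it is compact. It misses $\partial\Delta$, because $\varphi_T(\partial\Delta)$ lies in $L$ but not in $L|_B$. Hence $a\le-\delta$ on $X$ for some $\delta>0$.

For $t\ge T$, property (b) gives
$$K_t|_B=L|_B\sqcup Y_t,\qquad L|_B\subset\varphi_t(\Delta),\qquad Y_t=\varphi_t(X)\cap T^*B .$$
Now $2y\,dx=\mu+d(P+x\cdot y)$. By (d), a primitive $S_t$ of $y\,dx$ on $K_t$ is therefore given by
$$2S_t=e^{2t}\,a\circ\varphi_{-t}+P+x\cdot y .$$
On $L|_B$ the first term vanishes, so $S_t$ is independent of $t$ there. On $Y_t$ we have $|x|\le R$, and (c) gives $|y|\le Ce^t$ with $C$ independent of $t$. Thus on $Y_t$,
$$2S_t\le-\delta e^{2t}+\max|P|+RCe^t ,$$
and the right side tends to $-\infty$. This proves the inequality for $S_t$ when $t$ is large. Since $K_t$ is connected, every other primitive differs from $S_t$ by a constant. ∎

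## 5. Proof of Theorem 1

Fix $t$ as in Proposition 6. Let $F:B\times\mathbb R^{2k}\to\mathbb R$ be the generating function for $K_t$ given by Lemma 3, and write $F_x=F(x,\cdot)$.

By Proposition 6(3), there are $c\in\mathbb R$ and $\varepsilon>0$ such that $F>c+2\varepsilon$ at the fibrewise critical points which generate $L$, and $F<c-2\varepsilon$ at all the others. By Proposition 6(2), $F_0$ has no critical points in $\{F_0\le c\}$. We will replace each $F_x$ by $F_0$ below the level $c$.

Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[c-\varepsilon,c+\varepsilon]$, and supported in $(c-2\varepsilon,c+2\varepsilon)$. For $x\in B$, consider the time-dependent vector field on $\mathbb R^{2k}$
$$\xi_{x,s}(v)=-\beta(F)\,(x\cdot\partial_xF)\,\frac{\partial_vF}{|\partial_vF|^2},\qquad s\in[0,1],$$
where $F$ and its partial derivatives are evaluated at $(sx,v)$. It is smooth, because $\beta(F)$ vanishes near $\Sigma_F$. It is supported in a fixed compact set, because $\partial_xF$ is. Let $\theta_x$ be its time-one map.

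Along a trajectory,
$$\frac{d}{ds}F(sx,v(s))=(1-\beta(F))\,x\cdot\partial_xF,$$
which vanishes whenever $|F-c|\le\varepsilon$. Hence $F_x\circ\theta_x=F_0$ on $\{|F_0-c|<\varepsilon\}$, and $\theta_x$ maps $\{F_0>c\}$ onto $\{F_x>c\}$. So
$$F'(x,v)=\begin{cases}F(x,\theta_x(v))&\text{if }F_0(v)\ge c,\\ F_0(v)&\text{if }F_0(v)\le c\end{cases}$$
is smooth, and it equals $Q_k$ outside a compact set.

The function $F'$ has no fibrewise critical points where $F_0\le c$. Where $F_0>c$, it is $F|_{\{F>c\}}$ composed with a fibrewise diffeomorphism. Therefore $F'$ generates exactly $L$ over $B$. Restricting to $D$ proves Theorem 1. ∎

## 6. The Gauss map

This section uses one further result, which rests on the same theorem of Bökstedt that Kragh uses.

For a $k$-plane $N\subset\mathbb R^{2k}$, the *rigid tube* $T_N\subset\mathbb R^{2k}\times\mathbb R=\{(v,w)\}$ is the half-space $\{w\le0\}$ with a $k$-handle attached, whose core is the upper unit hemisphere of $N\times\mathbb R$. A *tube* is the image of a rigid tube under a compactly supported isotopy. The maps $N\mapsto T_N$ stabilise to Waldhausen's *rigid tube map* $BO\to\mathcal T_\infty$, with target the stable space of tubes [W]. See [AG, §§2.1, 3.1] for a summary.

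**(D)** The rigid tube map is injective on homotopy groups.

Indeed, it is a rational equivalence by Bökstedt [B], which handles the groups $\pi_dBO\cong\mathbb Z$. The delooped $J$-homomorphism factors through it [W], and is injective on the groups $\pi_dBO\cong\mathbb Z/2$ by Adams [Ad]. The other groups vanish.

**Lemma 7.** *Let $f_x:\mathbb R^{2k}\to\mathbb R$, $x\in S^d$, be a smooth family of functions equal to $Q_k$ outside a fixed compact set. Suppose each has exactly one critical point, which is nondegenerate. Then the negative eigenspaces $N_x$ of the Hessians form a stably trivial bundle of rank $k$.*

*Proof.* For large $C$, the sublevel sets $\{f_x\le\pm C\}$ are those of $Q_k$. So the index is $k$, by Morse theory.

Translate source and target so that the critical point and its value are $0$. The difference $\nabla(f_x-Q_k)$ is still uniformly bounded. By nondegeneracy and compactness, $|\nabla f_x(v)|\ge b|v|$ for some $b>0$ and all $x,v$.

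*A null-homotopy of functions.* Let $q_N$ be the quadratic form with eigenvalue $-1$ on $N$ and $+1$ on $N^\perp$. Join $q_{N_x}$ to $Q_k$ by three successive paths:

- the straight line from $q_{N_x}$ to $\frac12\operatorname{Hess}_0f_x$, which consists of nondegenerate forms;
- the path $s^{-2}f_x(sv)$, $0\le s\le1$, from $\frac12\operatorname{Hess}_0f_x$ to $f_x$, along which the gradient has norm at least $b|v|$;
- the straight line from $f_x$ to $Q_k$, along which the gradient stays within bounded distance of $\nabla Q_k$.

All functions $h$ in this compact family satisfy $|\nabla h|\ge1$ outside one fixed ball. In particular, their critical values lie in one interval $(-M,M)$.

*From functions to tubes.* We describe tubes as sublevel sets of functions linear at infinity, as in [ACGK]. Choose a compactly supported $\sigma:\mathbb R\to\mathbb R$ such that $u+\sigma(u)$ has exactly two critical points, both nondegenerate: a local maximum with value above $M$, and a local minimum with value below $-M$. For a large constant $r$, put
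$$G_h(v,w)=w+\kappa(v/r)\,\sigma\big(w-h(v)\big).$$
This equals $w$ outside a compact set independent of $h$. In the coordinates $v$ and $u=w-h(v)$,
$$G_h=h(v)+u+\kappa(v/r)\sigma(u).$$
For large $r$, its $v$-derivative is nonzero on $\{|v|\ge r\}$. On $\{|v|<r\}$, each critical value is the sum of a critical value of $h$ and one of $u+\sigma(u)$, and so is nonzero.

Thus $0$ is always a regular value, and the sets $T(h)=\{G_h\le0\}$ vary by compactly supported isotopy. So the family $x\mapsto T(q_{N_x})$ is homotopic to the constant family $T(Q_k)$.

*The set $T(q_N)$ is a model of the rigid tube.* The function $G_{q_N}$ is invariant under $O(N)\times O(N^\perp)$. It has exactly one critical point with negative value, and this point is nondegenerate of index $k$. So $T(q_N)$ is obtained from a half-space $\{w\le-C\}$ by equivariantly attaching one $k$-handle.

The core of this handle is the descending disc. By symmetry, it lies in $N\times\mathbb R$ and is swept out under $O(N)$ by a single embedded arc in a half-plane, running from the axis $v=0$ to the level $w=-C$. Straightening this arc to a quarter circle gives an equivariant isotopy from $T(q_N)$ to $T_N$. Do this for one $N$ and transport the isotopy by $O(2k)$. This gives a homotopy from $N\mapsto T(q_N)$ to $N\mapsto T_N$.

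Hence $x\mapsto T_{N_x}$ is null-homotopic, and (D) completes the proof. ∎

*Proof of Theorem 2.* What remains is linear algebra, due to Giroux [G]. Take $F$ from Theorem 1 and identify $L$ with $\Sigma_F$.

Over $\partial D$, each $F_x$ has exactly one critical point. It is nondegenerate because $L\to D$ is a local diffeomorphism there. By Lemma 7, after adding some $Q_j$ in new variables, the fibre Hessian is null-homotopic as a map from $\partial L$ to the invertible symmetric $m\times m$ matrices, where $m=2k+2j$.

Let $\mathcal S$ be the space of symmetric matrices $H$ on $\mathbb R^n\times\mathbb R^m$ whose block row $(H_{vx}\ \ H_{vv})$ is surjective. Define the Lagrangian subspace
$$\rho(H)=\{(\xi,\ H_{xx}\xi+H_{xv}\eta):\ H_{vx}\xi+H_{vv}\eta=0\}\subset T^*\mathbb R^n .$$
The Gauss map of $L$ is $\rho\circ\operatorname{Hess}F$.

The map $\rho$ is stably null-homotopic. To see this, consider for $0\le s\le1$ the subspaces
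$$\{(\xi,\ s\eta;\ H_{xx}\xi+H_{xv}\eta,\ \zeta):\ H_{vx}\xi+H_{vv}\eta=s\zeta\}\subset T^*\mathbb R^{n+m}.$$
They are isotropic, and the surjectivity condition ensures that they have dimension $n+m$ and vary continuously, including at $s=0$. At $s=0$ we get the product of $\rho(H)$ with a constant Lagrangian. At $s=1$ we get the graph of $H$, which contracts to the zero section by scaling $H$.

Finally, $\operatorname{Hess}F$ maps $\partial L$ into
$$\mathcal S_0=\{H:\ H_{vv}\text{ is invertible and }H_{xx}=H_{xv}H_{vv}^{-1}H_{vx}\},$$
on which $\rho$ is constantly $\mathbb R^n\times0$. The map $H\mapsto H_{vv}$ is a homotopy equivalence from $\mathcal S_0$ to the invertible symmetric matrices, since $H_{vx}$ is arbitrary. So $\operatorname{Hess}F$ extends to a map $L\cup\operatorname{Cone}(\partial L)\to\mathcal S$ which takes the cone into $\mathcal S_0$.

The composite of this extension with $\rho$ is the Gauss map on $L/\partial L$, precomposed with the homotopy equivalence $L\cup\operatorname{Cone}(\partial L)\to L/\partial L$. Since $\rho$ is stably null-homotopic, so is the Gauss map. ∎
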